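\documentclass{article}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\ent}[1]{\langle #1\rangle}

\title{Rounding Matrices on $2\times2$ Windows: Above One and Within Three Halves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{matrix rounding}, a matrix with entries in $[0,1]$ is replaced by a binary matrix so that the sums over prescribed regions change as little as possible.
The problem models digital halftoning, where the basic regions are the $2\times2$ \emph{windows} of adjacent pixels.
Let $\Delta$ be the least error that can be guaranteed in all windows at once, for every matrix.
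To our knowledge, the best bounds have been $1\le\Delta\le\frac53$ since the work of Asano, Matsui and Tokuyama~\cite{AMT} and of Asano and Tokuyama~\cite{AT} in 2000 and 2001.
We show that neither bound is tight.
We give a linear-time algorithm that makes the error of every window smaller than $\frac32$, and we construct matrices for which every rounding has a window with error above $1.136$.
The algorithm rounds each row before it reads the next one.
It rests on a simple balance condition that can always be passed from a row to its successor.
We also prove that $\frac32$ is the exact constant when a balanced rounding of the first row is prescribed.
The exact value of $\Delta$ remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}
We study how accurately a real matrix can be imitated locally by a binary one.

This question arises in \emph{digital halftoning}.
A grey-scale image is a matrix $A$ of intensities in $[0,1]$, whereas a printer produces a binary matrix $B$.
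The eye averages over neighbouring pixels, so $B$ should have nearly the same sum as $A$ on every small region.
Asano, Matsui and Tokuyama~\cite{AMT} formulated this as a discrepancy problem.
Its most basic two-dimensional case takes as regions all \emph{windows}, that is, all submatrices formed by two consecutive rows and two consecutive columns.

In the \emph{Window Rounding} problem we are given $A$ and we look for $B$ that keeps the largest window error small.
Our subject is the worst-case optimum $\Delta$ of this problem, taken over matrices of all sizes.
Rounding every entry to a nearest integer shows that $\Delta\le2$.
The difficulty in doing better is that every inner entry lies in four windows, so repairing one window may damage three others.

We also consider the \emph{Row Extension} problem, in which one row has already been rounded and the next row must be rounded to fit it.
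This is the task faced by a device that prints an image line by line.

\subsection{Previous Results}
A classical lemma of Baranyai~\cite{Bar} rounds a matrix with error less than $1$ in every row sum and every column sum.
Network flows handle any union of two laminar families of regions in the same way, and Asano et al.~\cite{AKOT} applied this to halftoning.
The family of all windows is not of this kind.

Asano, Matsui and Tokuyama~\cite{AMT} gave polynomial-time algorithms for the optimal rounding of sequences.
For matrices, they proved that $\Delta\le\frac74$ and that approximating the optimum of Window Rounding within a factor smaller than $2$ is NP-hard.
Asano and Tokuyama~\cite{AT} lowered the upper bound to $\frac53$.
The known lower bound is $\Delta\ge1$; see~\cite{AMT,AT}.

Later work, in particular that of Asano et al.~\cite{AKOT} and Doerr~\cite{Doe}, obtained smaller bounds for the \emph{average} error of a window.
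Such bounds do not control the worst window, and we are not aware of any later improvement of $1\le\Delta\le\frac53$.

\subsection{Our Contribution}
We improve both bounds and obtain
$$1.136\;<\;1+\frac{3}{13+4\sqrt5}\;\le\;\Delta\;\le\;\frac32 .$$
The lower bound settles in the negative the question whether an error of $1$ can always be achieved.
For example, an explicit $28\times28$ matrix forces an error of at least $\frac98$.
The upper bound comes with a deterministic algorithm that takes $\Oh(mn)$ time on an $m\times n$ matrix.
It works row by row and leaves the entries $0$ and $1$ unchanged.
The lower bound applies to all binary matrices, including those that change such entries.

We do not determine $\Delta$ itself.
We do obtain an exact answer when the rounding of the first row is prescribed and satisfies our balance condition: the optimal constant is then $\frac32$.

\subsection{Comparison of Our Techniques with the Previous Work}
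The bound $\frac53$ of~\cite{AT} is based on graph matchings.
We reduce the two-dimensional problem to a sequence of one-dimensional ones.
Like the algorithms for sequences in~\cite{AMT}, we express each of them as a system of difference constraints on prefix sums, which is solvable unless its graph has a negative cycle.
Our new ingredient is an invariant: the error of any $\ell$ consecutive entries of a row is below $(\ell+1)/2$ in absolute value.
We prove that if the previous row satisfies this invariant, then the system that imposes both the invariant and the window constraints on the next row has no negative cycle.

Our lower bounds use the rounding of inequalities familiar from Chv\'atal--Gomory cuts~\cite{Chv}.
If the error of a window is congruent to $d$ modulo $1$ and is smaller than $1+d$, then it is at most $d$.
Such a window passes an error from one side to the other, at a loss of $d$.
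We arrange windows so that errors are copied and added up faster than they are lost.

\subsection{Structure of the Paper}
Section~\ref{sec:prelim} fixes the notation.
In Section~\ref{sec:exist} we prove that a balanced row can always be extended, and in Section~\ref{sec:impl} we turn this into a linear-time algorithm.
Section~\ref{sec:opt} introduces our tool for forcing errors and shows that $\frac32$ is optimal for a prescribed first row.
The lower bound on $\Delta$ is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Matrices and Window Rounding}
Let $A\in[0,1]^{m\times n}$ with $m,n\ge2$.
A \emph{rounding} of $A$ is any matrix $B\in\{0,1\}^{m\times n}$.
The \emph{error} of a cell $(i,j)$ is $B[i,j]-A[i,j]$, and the error of a set of cells is the sum of their errors.
A \emph{window} is a set of cells $\{i,i+1\}\times\{j,j+1\}$.
We write $\disc(A,B)$ for the largest absolute value of the error of a window, and we put
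$$\Delta=\sup_{m,n}\ \sup_{A}\ \min_{B}\ \disc(A,B).$$

\begin{problem}[Window Rounding]~\\
\textbf{Input:} A matrix $A\in[0,1]^{m\times n}$.\\
\textbf{Output:} A rounding $B$ of $A$ with small $\disc(A,B)$.
\end{problem}

\subsection{Balanced Rows and Row Extension}
The next two notions refer to the vectors of errors of single rows.

\begin{definition}
A vector $p\in\mathbb{R}^n$ is \emph{balanced} if
$$|p_{i+1}+\dots+p_j|<\tfrac12(j-i+1)\qquad\text{for all }0\le i<j\le n.$$
Vectors $p,e\in\mathbb{R}^n$ are \emph{compatible} if $|p_j+p_{j+1}+e_j+e_{j+1}|<\frac32$ for all $1\le j<n$.
\end{definition}

In particular, all entries of a balanced vector lie in $(-1,1)$.

\begin{problem}[Row Extension]~\\
\textbf{Input:} A balanced vector $p\in\mathbb{R}^n$ and a row $a\in[0,1]^n$.\\
\textbf{Output:} A row $b\in\{0,1\}^n$ such that $e=b-a$ is balanced and compatible with $p$.
\end{problem}

Table~\ref{tab:ex} shows an instance together with a solution.

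\begin{table}[htpb]
\centering
\begin{tabular}{|c|r|r|r|r|r|r|}
\hline
$j$ & 1 & 2 & 3 & 4 & 5 & 6\\\hline\hline
$p_j$ & $0.8$ & $0.6$ & $0$ & $-0.7$ & $-0.5$ & $0.4$\\\hline
$a_j$ & $1$ & $0.8$ & $0.6$ & $0.2$ & $0.3$ & $0.5$\\\hline\hline
$b_j$ & $1$ & $0$ & $1$ & $0$ & $1$ & $0$\\\hline
$e_j$ & $0$ & $-0.8$ & $0.4$ & $-0.2$ & $0.7$ & $-0.5$\\\hline
\end{tabular}
\caption{An instance of Row Extension and a solution. Rounding $a$ to nearest integers would give the errors $1.6$ and $-1.7$ in the windows on columns $1,2$ and $4,5$.}
\label{tab:ex}
\end{table}

\paragraph{Our model of computation.}
Additions, subtractions and comparisons of numbers take constant time, and a number occupies constant space.

\section{Existence of a Compatible Balanced Row}\label{sec:exist}
In this section we show that every instance of Row Extension has a solution.
Fix a balanced vector $p$ and let $P_x=p_1+\dots+p_x$ for $0\le x\le n$.
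We first extend the balance condition from intervals to arbitrary integer weights.

\begin{lemma}\label{lem:weights}
Let $c_1,\dots,c_n$ be integers, not all zero, and let $c_0=c_{n+1}=0$. For $0\le x\le n$, put
$$N(x)=\max\{0,c_x,c_{x+1}\}-\min\{0,c_x,c_{x+1}\}.$$
Then $\sum_{j=1}^n c_jp_j<\frac12\sum_{x=0}^nN(x)$.
\end{lemma}
\begin{proof}
For every integer $t\ge1$, split each of the level sets $\{j:c_j\ge t\}$ and $\{j:c_j\le-t\}$ into maximal intervals.
Then $\sum_jc_jp_j$ is a non-empty sum with one term $\pm(P_j-P_i)$ for each resulting interval $\{i+1,\dots,j\}$.
Since $p$ is balanced, this term is smaller than half the size of the set $\{i,\dots,j\}$, which we call the \emph{span} of the interval.

The intervals of one level set are maximal, so their spans are disjoint.
A number $x$ lies in one of these spans exactly when $x$ or $x+1$ belongs to the level set.
Hence $x$ lies in $N(x)$ spans altogether, and the sizes of all spans add up to $\sum_xN(x)$.
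\end{proof}

We now define a weighted directed multigraph $G$ on the vertices $0,\dots,n$. It has two kinds of arcs:
\begin{itemize}
\item for all $u\ne v$, a \emph{plain arc} $u\to v$ of weight $\frac12(|v-u|+1)$;
\item for all $u,v$ with $|v-u|=2$, a \emph{window arc} $u\to v$ of weight $\frac32-(P_v-P_u)$.
\end{itemize}
The weight of an arc $\alpha$ is denoted by $w(\alpha)$.
By construction, a vector $e$ with prefix sums $E_0,\dots,E_n$ is balanced and compatible with $p$ if and only if
\begin{equation}\label{eq:diff}
E_v-E_u<w(\alpha)\qquad\text{for every arc $\alpha$ from $u$ to $v$.}
\end{equation}
Passing to integers may reduce every weight by as much as $1$. The following lemma shows that $G$ can afford this.

\begin{lemma}\label{lem:cycle}
Every simple directed cycle $C$ of $G$ satisfies $\sum_{\alpha\in C}(w(\alpha)-1)>-1$.
\end{lemma}
\begin{proof}
We say that an arc \emph{jumps over} $x$ if $x$ lies strictly between its endpoints.
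Let $J(x)$ be the number of arcs of $C$ that jump over $x$.
For every integer $x$, let $\mu_x\in\{-1,0,1\}$ be the number of window arcs $x-1\to x+1$ in $C$ minus the number of window arcs $x+1\to x-1$ in $C$.
Put $c_j=\mu_{j-1}+\mu_j$, and note that $c_0=c_{n+1}=0$.

A plain arc $\alpha$ from $u$ to $v$ has $w(\alpha)-1=\frac12(|v-u|-1)$.
For a window arc the same formula holds with $P_v-P_u$ subtracted. Therefore
\begin{equation}\label{eq:cycle}
\sum_{\alpha\in C}(w(\alpha)-1)
=\frac12\sum_{x=0}^nJ(x)-\sum_{x=1}^{n-1}\mu_x(p_x+p_{x+1})
=\frac12\sum_{x=0}^nJ(x)-\sum_{j=1}^nc_jp_j.
\end{equation}
If all $c_j$ vanish, this is non-negative.
Otherwise, define $N(x)$ as in Lemma~\ref{lem:weights}.
We claim that $N(x)\le1$ for the smallest and the largest vertex of $C$, and that $N(x)\le J(x)$ for every other $x$.

Recall that $c_x=\mu_{x-1}+\mu_x$ and $c_{x+1}=\mu_x+\mu_{x+1}$.
Here $\mu_{x-1}$ and $\mu_{x+1}$ count arcs with an endpoint at $x$, whereas $\mu_x$ counts arcs that jump over $x$.
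There are three cases.

\emph{Case 1: $x$ is not on $C$.}
Then $\mu_{x-1}=\mu_{x+1}=0$, so $N(x)=|\mu_x|\le J(x)$.

\emph{Case 2: the predecessor and the successor of $x$ on $C$ lie on the same side of $x$.}
Then at least one of $\mu_{x-1},\mu_{x+1}$ is zero, so $N(x)\le|\mu_x|+1$.
If $x$ is the smallest or the largest vertex of $C$, then $\mu_x=0$ and $N(x)\le1$.
Otherwise $C$ has vertices on both sides of $x$.
It changes sides at least twice and never does so through $x$, so $J(x)\ge2\ge N(x)$.

\emph{Case 3: the predecessor and the successor lie on opposite sides of $x$.}
Suppose that $C$ passes through $x$ from left to right; for the other direction, exchange left with right and change all signs.
Then $\mu_{x-1},\mu_{x+1}\in\{0,1\}$.
The cycle has to return, so one of its arcs jumps over $x$ from right to left.
If $\mu_x=0$, then $c_x,c_{x+1}\in\{0,1\}$, and if $\mu_x=-1$, then $c_x,c_{x+1}\in\{-1,0\}$.
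In both situations $N(x)\le1\le J(x)$.
If $\mu_x=1$, then $c_x,c_{x+1}\in\{1,2\}$, and a second arc jumps over $x$, from left to right. Thus $N(x)\le2\le J(x)$.

The claim gives $\sum_xN(x)\le\sum_xJ(x)+2$.
By Lemma~\ref{lem:weights}, we have $\sum_jc_jp_j<\frac12\sum_xJ(x)+1$, and substituting this into~\eqref{eq:cycle} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:ext}
Every instance of the Row Extension problem has a solution.
\end{theorem}
\begin{proof}
Let $S_x=a_1+\dots+a_x$. Give each arc $\alpha$ of $G$, from $u$ to $v$, the integer \emph{length}
$$\lambda(\alpha)=\lceil w(\alpha)+S_v-S_u\rceil-1.$$
It satisfies
$$w(\alpha)-1\;\le\;\lambda(\alpha)-(S_v-S_u)\;<\;w(\alpha).$$
The terms $S_v-S_u$ cancel along a cycle.
By Lemma~\ref{lem:cycle}, the length of every simple cycle is therefore greater than $-1$.
Being an integer, it is non-negative.

Consequently, the distances $D_x$ from vertex $0$ to the vertices $x$ are well-defined integers.
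They satisfy $D_0=0$ and $D_v-D_u\le\lambda(\alpha)$ for every arc $\alpha$ from $u$ to $v$.
Put $b_j=D_j-D_{j-1}$.
The vector $e=b-a$ has the prefix sums $E_x=D_x-S_x$, and these satisfy~\eqref{eq:diff}.
Thus $e$ is balanced and compatible with $p$.
Finally, $b_j$ is an integer with $|b_j-a_j|<1$, so $b_j\in\{0,1\}$.
\end{proof}

\section{Efficient Implementation}\label{sec:impl}
The graph $G$ has $\Theta(n^2)$ arcs, but there is no need to build it.
We now find a solution of Row Extension in $\Oh(n)$ time by dynamic programming with two states per position.

\subsection{Surplus of a Prefix}
Consider a binary prefix $b_1,\dots,b_j$ with errors $e_t=b_t-a_t$.
Its \emph{surplus} $\sigma_j$ is defined by
\begin{equation}\label{eq:surplus}
\sigma_j=\begin{cases}
\max\{0,\ \sigma_{j-1}+|e_j|-\frac12\}&\text{if $j>1$ and $b_j=b_{j-1}$,}\\
\max\{0,\ |e_j|-\frac12\}&\text{otherwise.}
\end{cases}
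\end{equation}

\begin{lemma}\label{lem:surplus}
Suppose that $(e_1,\dots,e_{j-1})$ is balanced.
Then $(e_1,\dots,e_j)$ is balanced if and only if $\sigma_j<\frac12$.
\end{lemma}
\begin{proof}
For each choice of sign, let $\sigma_t^{\pm}=\max_{0\le i\le t}\sum_{r=i+1}^t(\pm e_r-\frac12)$.
Then $\sigma_0^\pm=0$ and $\sigma_t^\pm=\max\{0,\ \sigma_{t-1}^\pm\pm e_t-\frac12\}$.
A vector is balanced exactly when all its values $\sigma_t^+$ and $\sigma_t^-$ are below $\frac12$.
By the assumption, this holds for $t<j$.

Let $1\le t\le j$.
If $b_t=1$, then $e_t\ge0$, and $\sigma_{t-1}^-<\frac12$ gives $\sigma_t^-=0$.
Likewise, $b_t=0$ gives $\sigma_t^+=0$.
Comparing the recurrences, we obtain by induction that $\sigma_t=\sigma_t^+$ if $b_t=1$ and $\sigma_t=\sigma_t^-$ if $b_t=0$.
Hence $\sigma_j=\max\{\sigma_j^+,\sigma_j^-\}$.
\end{proof}

\subsection{Rounding Algorithm}
We call a prefix $b_1,\dots,b_j$ \emph{feasible} if its vector of errors is balanced and compatible with $(p_1,\dots,p_j)$.
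For $\beta\in\{0,1\}$, let $M[j,\beta]$ be the least surplus of a feasible prefix of length $j$ that ends with $\beta$, or $\infty$ if there is none.

The values $M[1,\beta]$ are computed directly.
To compute $M[j,\beta]$ for $j>1$, we try both values $\beta'$ of the preceding bit.
We discard $\beta'$ if $M[j-1,\beta']=\infty$ or if
$$|p_{j-1}+p_j+(\beta'-a_{j-1})+(\beta-a_j)|\ge\tfrac32.$$
Otherwise we evaluate~\eqref{eq:surplus} with $\sigma_{j-1}=M[j-1,\beta']$, and we discard $\beta'$ if the result is at least $\frac12$.
We store the smallest remaining result together with its $\beta'$, or $\infty$ if no result remains.

This is correct by Lemma~\ref{lem:surplus}, because~\eqref{eq:surplus} is non-decreasing in $\sigma_{j-1}$.
By Theorem~\ref{thm:ext}, at least one of $M[n,0]$ and $M[n,1]$ is finite, and following the stored bits backwards yields a solution.
Every position takes constant time.

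To round a whole matrix, we solve Row Extension for its first row with $p=0$.
For each later row we take $p$ to be the vector of errors of the preceding row, which is balanced.
The same procedure can start from any prescribed balanced first row.
We arrive at the upper bound.

\begin{theorem}\label{thm:upper}
Every matrix $A\in[0,1]^{m\times n}$ has a rounding $B$ with $\disc(A,B)<\frac32$ that keeps the entries $0$ and $1$ unchanged.
In particular, $\Delta\le\frac32$.
Such a rounding can be computed row by row in $\Oh(mn)$ time and $\Oh(n)$ working space.
Its first row may be prescribed, provided that the errors of this row form a balanced vector.
\end{theorem}

\section{Optimality for a Prescribed First Row}\label{sec:opt}
\subsection{Forcing Errors}
Fix $0<d<\frac12$.
A \emph{domino} is a pair of horizontally or vertically adjacent cells.
For a cell or a domino $X$, we write $X\succeq t$ if its error belongs to $\{t,t+1,t+2,\dots\}$, and $X\preceq t$ if it belongs to $\{t,t-1,t-2,\dots\}$.
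Relations of the same kind for the two cells of a domino can be added.
In every rounding, a cell $y$ with $A[y]=0$ satisfies $y\succeq0$, and a cell $y$ with $A[y]=1$ satisfies $y\preceq0$.

For a real number $t$, let $\ent{t}=\lceil t\rceil-t\in[0,1)$.
The error of a cell with entry $\ent t$ is always congruent to $t$ modulo $1$.

\begin{lemma}\label{lem:gate}
Suppose that $\disc(A,B)<1+d$. Consider a window that consists of a domino $X$ and two further cells $y,z$.
\begin{enumerate}
\item[(a)] If $X\succeq t$, $A[y]=0$ and $A[z]=\ent{d-t}$, then $\{y,z\}\preceq d-t$ and $z\preceq d-t$.
\item[(b)] If $X\preceq-t$, $A[y]=1$ and $A[z]=\ent{t-d}$, then $\{y,z\}\succeq t-d$ and $z\succeq t-d$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the error of the window is congruent to $d$ modulo $1$ and is smaller than $1+d$.
Hence it belongs to $\{d,d-1,\dots\}$.
Subtracting the error of $X$ gives the first relation.
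Subtracting also the error of $y$, which is $0$ or $1$, gives the second.
Part (b) follows in the same way with all signs reversed.
\end{proof}

\subsection{A Growing Pattern}
The first application of Lemma~\ref{lem:gate} shows that the last statement of Theorem~\ref{thm:upper} fails for every constant below $\frac32$.

\begin{theorem}\label{thm:tight}
For every $0<d<\frac12$ there are a matrix $A$ and a rounding of its first row, with a balanced vector of errors, such that every completion $B$ has $\disc(A,B)\ge1+d$.
\end{theorem}
\begin{proof}
Choose $g_1\in(2d,1)$ and $h_1\in(d,\frac12)$, and let
$$g_{i+1}=g_i+h_i-d,\qquad h_{i+1}=g_i-d.$$
We have $g_{i+1}-2d=(g_i-2d)+(h_i-d)$ and $h_{i+1}-d=g_i-2d$, so $g_i$ tends to infinity.
Take $m$ with $g_m>2$, and define an $m\times3m$ matrix $A$ by the following table.
\begin{center}
\begin{tabular}{c|ccc}
$(j-i)\bmod3$ & $0$ & $1$ & $2$\\\hline
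$A[i,j]$ for odd $i$ & $1$ & $\ent{g_i}$ & $\ent{h_i}$\\
$A[i,j]$ for even $i$ & $0$ & $\ent{-g_i}$ & $\ent{-h_i}$
\end{tabular}
\end{center}
We round all entries of the first row to $1$.
Their errors are $0,g_1,h_1$, repeated periodically.
Any $\ell$ consecutive terms of the periodic sequence $0,1,\frac12$ add up to at most $\frac12(\ell+1)$.
As $0<g_1<1$ and $0<h_1<\frac12$, the vector of errors is balanced.

Suppose that a completion $B$ has $\disc(A,B)<1+d$.
We name the cells of a row by their columns.
We claim that, in an odd row $i$ and for $j=i,i+3,\dots,3m-2i$,
$$\{j,j+1\}\succeq g_i\qquad\text{and}\qquad\{j+1,j+2\}\succeq g_i+h_i,$$
and that in an even row the same holds with $\preceq-g_i$ and $\preceq-g_i-h_i$.

This is true for $i=1$.
Assume that it holds for $j$ and $j+3$ in an odd row $i$.
In columns $j+1,\dots,j+4$, row $i+1$ has the entries $0,\ \ent{d-g_i-h_i},\ \ent{d-g_i},\ 0$.
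Lemma~\ref{lem:gate}(a), applied to columns $j+1,j+2$, shows that in row $i+1$ both the domino $\{j+1,j+2\}$ and the cell $j+2$ are $\preceq-g_{i+1}$.
Applied to columns $j+3,j+4$, it shows that the cell $j+3$ is $\preceq-h_{i+1}$.
This yields the claim for $j+1$ in row $i+1$.
For even $i$ we use part (b) in the same way.

In row $m$ we obtain a domino whose error has absolute value at least $g_m>2$, which is impossible.
\end{proof}

\section{Lower Bound for Window Rounding}\label{sec:lower}
When no row is prescribed, the growth has to start from a single entry.
We build a strip of five rows that amplifies one error, and then we attach four such strips to one window.
Throughout, $\varphi=\frac12(1+\sqrt5)$.

\subsection{An Amplifying Strip}
Number the rows of the strip $1,\dots,5$, and name the cells of a column by their rows.

\begin{definition}
A column is \emph{$(u,v)$-positive} if $\{2,3\}\succeq u$ and $\{3,4\}\succeq v$ in this column.
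It is \emph{$(u,v)$-negative} if $\{2,3\}\preceq-u$ and $\{3,4\}\preceq-v$.
\end{definition}

Let $T(u,v)$ be the $5\times3$ matrix in Table~\ref{tab:strip}.
Let $\overline T(u,v)$ be obtained from it by replacing every entry $a$ with $1-a$.

\begin{table}[htpb]
\centering
\begin{tabular}{c|c|c|}
row & column 0 & column 1\\\hline
1 & & \\\hline
2 & & $1$\\\hline
3 & $0$ & $\ent{-s}$\\\hline
4 & $\frac{1+d}4$ & $0$\\\hline
5 & & \\\hline
\end{tabular}
\qquad\qquad
\begin{tabular}{c|c|c|c|}
row & first & second & third\\\hline
1 & $1$ & $1$ & $0$\\\hline
2 & $\ent{d-u}$ & $\ent{u-2d}$ & $0$\\\hline
3 & $0$ & $\ent{v-2d}$ & $\ent{5d-u-v}$\\\hline
4 & $\ent{d-v}$ & $1$ & $\ent{3d-v}$\\\hline
5 & $1$ & $\ent{v-2d}$ & $0$\\\hline
\end{tabular}
\caption{Left: the head of an arm, where $s=\frac14(3-5d)$; the blank cells do not belong to the arm. Right: the matrix $T(u,v)$.}
\label{tab:strip}
\end{table}

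\begin{lemma}\label{lem:stage}
Suppose that $\disc(A,B)<1+d$, and let $u'=u+v-5d$ and $v'=u+2v-8d$.
If a $(u,v)$-positive column is followed in $A$ by $T(u,v)$, then the third column of $T(u,v)$ is $(u',v')$-negative.
If a $(u,v)$-negative column is followed by $\overline T(u,v)$, then the third column of $\overline T(u,v)$ is $(u',v')$-positive.
\end{lemma}
\begin{proof}
Replacing every entry $a$ of $A$ and of $B$ with $1-a$ negates all errors, so it is enough to prove the first statement.
We treat the columns of $T(u,v)$ in turn.
In each use of Lemma~\ref{lem:gate}, the domino $X$ lies in the preceding column.

\emph{First column.}
Part (a) for rows $2,3$ shows that cell $2$ is $\preceq d-u$.
Part (a) for rows $3,4$ shows that both cell $4$ and the domino $\{3,4\}$ are $\preceq d-v$.
Cells $1$ and $5$ have entry $1$, so
$$\{1,2\}\preceq d-u,\qquad\{3,4\}\preceq d-v,\qquad\{4,5\}\preceq d-v.$$

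\emph{Second column.}
We apply part (b) to these three dominoes.
The first application shows that cell $2$ is $\succeq u-2d$, and the second that cell $3$ is $\succeq v-2d$.
Together with the third, they give
$$\{2,3\}\succeq u+v-4d,\qquad\{4,5\}\succeq v-2d.$$

\emph{Third column.}
Part (a) for rows $2,3$ shows that both cell $3$ and the domino $\{2,3\}$ are $\preceq5d-u-v=-u'$.
Part (a) for rows $4,5$ shows that cell $4$ is $\preceq3d-v$.
Adding the relations for cells $3$ and $4$ gives $\{3,4\}\preceq8d-u-2v=-v'$.
\end{proof}

From now on, assume that
\begin{equation}\label{eq:d}
0<d<\frac3{13+4\sqrt5},
\end{equation}
and let $s=\frac14(3-5d)$. Define
$$u_0=v_0=s,\qquad u_{t+1}=u_t+v_t-5d,\qquad v_{t+1}=u_t+2v_t-8d.$$

\begin{lemma}\label{lem:growth}
There is an integer $k$ with $\max\{u_k,v_k\}>2$.
\end{lemma}
\begin{proof}
Let $W_t=(u_t-3d)+\varphi(v_t-5d)$. The recurrence can be written as
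$$u_{t+1}-3d=(u_t-3d)+(v_t-5d),\qquad v_{t+1}-5d=(u_t-3d)+2(v_t-5d).$$
Since $1+\varphi=\varphi^2$ and $1+2\varphi=\varphi^3$, we get $W_{t+1}=\varphi^2W_t$.
Moreover, $3+5\varphi=\varphi^5$ and $\varphi^3=2+\sqrt5$, so
$$W_0=\varphi^2(s-\varphi^3d)=\tfrac14\varphi^2\bigl(3-(13+4\sqrt5)d\bigr).$$
This is positive by~\eqref{eq:d}. Hence $W_t$ tends to infinity.
\end{proof}

Fix such a $k$.
An \emph{arm} consists of the head from Table~\ref{tab:strip}, placed in columns $0$ and $1$, followed by the $k$ matrices
$$\overline T(u_0,v_0),\ T(u_1,v_1),\ \overline T(u_2,v_2),\ \dots$$
in columns $2,\dots,3k+1$.
The cell $(4,0)$, whose entry is $\frac14(1+d)$, is the \emph{anchor} of the arm.

\begin{lemma}\label{lem:arm}
If $A$ contains an arm and $\disc(A,B)<1+d$, then $B$ rounds the anchor to $0$.
\end{lemma}
\begin{proof}
Otherwise the anchor has error $1-\frac14(1+d)=s+d$, so $\{3,4\}\succeq s+d$ in column $0$.
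By Lemma~\ref{lem:gate}(a), both cell $3$ and the domino $\{3,4\}$ of column $1$ are $\preceq-s$.
Cell $2$ of that column has entry $1$, so column $1$ is $(u_0,v_0)$-negative.
By Lemma~\ref{lem:stage} and induction, the last column of the arm is $(u_k,v_k)$-positive or $(u_k,v_k)$-negative.
One of its dominoes then has an error of absolute value greater than $2$, a contradiction.
\end{proof}

\subsection{Four Arms around a Window}
We allow arbitrary integer indices for rows and columns.
The map $\rho(r,c)=(4-c,\ r-5)$ is a quarter turn of the grid, and it maps windows to windows.
The orbit of the anchor under $\rho$ is
$$(4,0),\quad(4,-1),\quad(5,-1),\quad(5,0),$$
which is a window. We call it the \emph{central window}.

Let $Z$ be the set of cells of the arm. We check that $Z$, $\rho Z$, $\rho^2Z$ and $\rho^3Z$ are pairwise disjoint.
The set $Z$ lies in the columns $c\ge0$ and meets column $0$ only in rows $3$ and $4$.
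The set $\rho Z$ lies in the columns $c\le0$.
Its cells in column $0$ are the images of cells $(5,c)$ with $c\ge2$, so they lie in the rows $r\le2$.
The set $\rho^2Z$ lies in the columns $c\le-1$.
Thus $Z$ is disjoint from $\rho Z$ and $\rho^2Z$, and applying powers of $\rho$ settles the remaining pairs.

Let $A$ be a matrix that contains the arm and its three rotated copies, with all other entries equal to $0$.
Suppose that $\disc(A,B)<1+d$.
By Lemma~\ref{lem:arm}, all four anchors are rounded to $0$.
The central window then has error $-(1+d)$, which contradicts the assumption.
This proves the following result.

\begin{theorem}\label{thm:lower}
For every $d$ satisfying~\eqref{eq:d}, there is a matrix $A$ such that every rounding $B$ has $\disc(A,B)\ge1+d$. Consequently,
$$\Delta\ge1+\frac3{13+4\sqrt5}>1.136.$$
\end{theorem}

For example, let $d=\frac18$. The pairs $(32u_t,32v_t)$ for $t=0,\dots,4$ are
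$$(19,19),\quad(18,25),\quad(23,36),\quad(39,63),\quad(82,133).$$
We can therefore take $k=4$. Each arm has length $14$, and $A$ is a $28\times28$ matrix that forces an error of at least $\frac98$.

\section{Conclusions}\label{sec:concl}
We have shown that an error of $1$ cannot always be achieved on $2\times2$ windows, and that an error below $\frac32$ can always be achieved, in linear time and one row at a time.

The exact value of $\Delta$ is still unknown.
We have no reason to think that the strip of Section~\ref{sec:lower}, or the arrangement of four strips, is the best possible.
On the other side, Theorem~\ref{thm:tight} shows that an algorithm with a guarantee better than $\frac32$ has to avoid some balanced rows.
It would therefore need a stronger invariant than ours, or information about the rows that it has not yet rounded.

\end{document}
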